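\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\delta^\star}

\begin{document}

\title{The Lazy Dog Jumps the Log Too}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Blank, Driemel, Har-Peled, and Richter recently presented linear-time
  $(1+\eps)$-approximation algorithms for the Fr\'echet distance between
  $c$-packed curves, for fixed $c$ and $\eps$. We give a simpler proof of
  their result, with the same dependence on $n$, $c$, and $\eps$ for all four
  variants (strong or weak, discrete or continuous). They enforce monotonicity
  by propagating a front of piecewise-defined functions through a
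  decomposition of the parametric space into rectangles. We show that, up to a
  constant factor, monotonicity is captured by two numbers per rectangle,
  computed in advance by a one-line recurrence. What remains is a bottleneck
  path problem in an acyclic graph. We also repair a gap in their bound on the
  size of the decomposition.
\end{abstract}

\section{Introduction}

The Fr\'echet distance measures how long a leash must be for a person and a
dog to traverse two given curves, neither of them ever turning back. For
polygonal curves with $n$ vertices in total, Alt and Godau~\cite{AG95} compute
it in $O(n^2\log n)$ time. Driemel, Har-Peled, and Wenk~\cite{DHW12} did much
better for \emph{$c$-packed} curves, which have length at most $cr$ in every
ball of radius $r$. They obtain a $(1+\eps)$-approximation in
$O(cn/\eps+cn\log n)$ time, and Bringmann and K\"unnemann~\cite{BK17} lowered
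the first term to roughly $cn/\sqrt{\eps}$.

The term $cn\log n$ pays for finding the order of magnitude of the distance.
Blank, Driemel, Har-Peled, and Richter~\cite{BDHR26} remove it by computing a
constant-factor approximation in $O(cn)$ time, without calling a decision
procedure. This paper gives a simpler algorithm and proof for their result.

\subsection{Related work}

The closest work is~\cite{BDHR26}, which contains the only earlier proof of
the linear bound that we know of. We keep its outline: decompose the
parametric space, compute an estimate on the decomposition, and sharpen the
estimate with the decider of~\cite{BK17}. Decompositions of this kind descend
from the well-separated pairs of Callahan and Kosaraju~\cite{CK95}, and were
applied to dynamic time warping in~\cite{YPFA16,AFPY16}. Avoiding the decision
problem by working directly on the distance terrain is due to Buchin et
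al.~\cite{BBLMM16}.

Har-Peled, Raichel, and Robson~\cite{HRR25} consider paths that cross each
cell boundary at its lowest point, called a portal. They make such a path
monotone by waiting wherever it would move backward. We borrow both ideas. The
waiting can be costly, and the new ingredient here is a way to account for its
cost before choosing the path.

More recently, Huang, Wang, and Zhang~\cite{HWZ26} approximated the distance
between arbitrary curves within a constant factor in $O(n^{1+\xi})$ time, for
any fixed $\xi>0$. They also compute an $O(n)$-approximation in linear time.
This reduces the search to $O(\log\log n)$ calls to a decider, which still
gives a superlinear bound for $c$-packed curves.

\subsection{Results and technical overview}

\paragraph{Main results.}
Table~\ref{tab:results} lists the running times proved here, which are those
of the main results of~\cite{BDHR26}. All the algorithms are deterministic. We
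do not revisit the side results of that paper on unpacked curves and on the
marching distance.

\begin{table}[h]
  \centering
  \begin{tabular}{lccl}
    \toprule
    Variant & Discrete & Continuous & \\
    \midrule
    Weak & $O(\frac{cn}{\eps})$ & $O(\frac{cn}{\eps})$
      & Theorem~\ref{thm:weak}\\[1mm]
    Strong & $O(\frac{cn}{\sqrt\eps}\log\frac2\eps)$
      & $O(\frac{cn}{\sqrt\eps}\log^2\frac2\eps)$ & Theorem~\ref{thm:main}\\
    \bottomrule
  \end{tabular}
  \caption{Time to compute a $(1+\eps)$-approximation.}
  \label{tab:results}
\end{table}

\paragraph{The decomposition.}
Section~\ref{sec:tiles} cuts the parametric space into $O(cn/\eps)$
rectangles, called tiles, using one stopping rule and one packing argument.
Subcurves are halved by length. Halving them by number of vertices, as
in~\cite{BDHR26}, can produce $\Omega(n\log n)$ rectangles even for $c=2$; see
Section~\ref{sec:post}. The weak variants follow at once
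(Section~\ref{sec:weak}).

\paragraph{Monotonicity.}
The main simplification is in Section~\ref{sec:strong}. A path that always
steps right or up from tile to tile can move backward by a significant amount
only along a single long edge. How far it does so depends on when it entered
that edge, which is why~\cite{BDHR26} must propagate functions there. However,
\emph{every such path enters the edge at its first vertex}. Because of this,
one number per tile, its \emph{toll}, measures the backward motion well enough
for all paths simultaneously. We therefore need no propagation front, lazy
pointers, simplified elevation functions, or control of fragmentation. The
discrete and continuous cases share one algorithm and one proof.

\paragraph{Results used as black boxes.}
We use two, both also used in~\cite{BDHR26}: linear-time bottleneck paths in
undirected graphs (Section~\ref{sec:weak}), and the decider of~\cite{BK17}
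(Section~\ref{sec:search}). The $O(cn)$-time constant-factor approximation of
the strong distance uses neither.

\section{Preliminaries}

Let $P\colon[0,L_P]\to\mathbb{R}^d$ and $Q\colon[0,L_Q]\to\mathbb{R}^d$ be
polygonal curves, parameterized by arclength, with $n$ vertices in total. The
dimension is fixed, and we use the real RAM with square roots. Consecutive
vertices are distinct, and each curve has at least one edge (otherwise the
problem is trivial). Vertices and edges are identified with their parameter
values and closed parameter intervals. Two intervals or rectangles
\emph{overlap} if their interiors meet.

Throughout, both curves are \emph{$c$-packed}: the parameters that a curve
maps into a ball of radius $r$ have total length at most $cr$. In particular,
$c\ge2$.

\subsection{The four distances}

The \emph{parametric space} is $\Pi=[0,L_P]\times[0,L_Q]$, with corners
$o=(0,0)$ and $o'=(L_P,L_Q)$. A \emph{cell} is a product of two edges, and a
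\emph{grid point} is a pair of vertices. The \emph{elevation}
$\gamma(x,y)=\|P(x)-Q(y)\|$ is convex on each cell, and
\begin{equation}\label{eq:lip}
  |\gamma(x,y)-\gamma(x',y')|\le|x-x'|+|y-y'|.
\end{equation}

In the continuous setting, every point of $\Pi$ is \emph{admissible}, and a
\emph{walk} is a continuous path in $\Pi$. In the discrete setting, only grid
points are admissible, and a walk is a sequence of grid points in which
consecutive points share a cell. An \emph{alignment} is a walk from $o$ to
$o'$. Its \emph{pass} is its maximum elevation, and it is \emph{monotone} if
neither coordinate ever decreases. The \emph{weak} Fr\'echet distance is the
minimum pass of an alignment, and the \emph{strong} one is the minimum pass of
a monotone alignment. We write $\opt$ for the distance under discussion.

The following is standard.

\begin{observation}\label{obs:cells}
  For every alignment $\nu$ there is a sequence of cells, from the cell of $o$
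  to the cell of $o'$, in which any two consecutive cells share a side
  containing a point of $\nu$, called a \emph{witness}. If $\nu$ is monotone,
  one can take all steps to go right or up, with the witnesses in order along
  $\nu$.
\end{observation}
\begin{proof}
  The cells containing a given point are linked by sides containing that
  point. The first claim follows, since a continuous $\nu$ is connected, and
  consecutive points of a discrete $\nu$ share a cell. For monotone $\nu$,
  track the top-rightmost cell containing the current point. When this cell
  changes, the current point lies in both the old cell and the new one. The
  new cell is the right, upper, or upper-right neighbor of the old. In the
  last case, insert the right neighbor between them.
\end{proof}

\section{Decomposing the parametric space}\label{sec:tiles}

Fix $\eps\in(0,1]$. We build a binary tree of intervals, called
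\emph{pieces}, for each curve. The root is the whole parameter interval, and
the leaves are the edges. To split a piece that is not an edge, find an edge
containing its midpoint, and cut at an endpoint of this edge that is interior
to the piece. Overlapping pieces of a curve are nested.

Let $I^+$ be the piece $I$ together with the at most two edges adjacent to it.
If $I$ is not the root, then $I^+$ contains both the midpoint and an endpoint
of the parent of $I$. Hence
\begin{equation}\label{eq:half}
  |I^+|\ge\tfrac12\,|\mathrm{parent}(I)|.
\end{equation}

The trees can be built in $O(n)$ time by a classical
method~\cite{Fre75,Meh77}. Find the middle edge by doubling search from both
ends of the piece. This takes $O(i+1)$ time if the child with fewer edges has
at least $2^i$ and fewer than $2^{i+1}$ of them. For each $i$, no two such
children overlap, so the total is $\sum_iO((i+1)n/2^i)=O(n)$.

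The \emph{size} of a piece is $s(I)=0$ if $I$ is an edge, and $s(I)=|I|$
otherwise. Its \emph{chord} is the segment joining the endpoints of its
subcurve. For pieces $I$ of $P$ and $J$ of $Q$, let
$s(I\times J)=\max(s(I),s(J))$. Starting from $\Pi$, apply the following rule
to $R=I\times J$.

\begin{quote}
  If the chords of $I$ and $J$ are at distance at least $2s(R)/\eps$, output
  $R$ as a \emph{tile}. Otherwise, split whichever of $I$ and $J$ has the
  larger size, breaking ties arbitrarily, and recurse on the two resulting
  rectangles, the left or lower one first.
\end{quote}

A cell has size $0$, so the rule never tries to split an edge. The tiles cover
$\Pi$ without overlap, and each is a union of cells. Of two tiles with
overlapping $x$-ranges, the lower one is output first. Of two with overlapping
$y$-ranges, the left one is output first.

\subsection{Analysis}

\begin{lemma}\label{lem:size}
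  For every tile $R$ and every $z\in R$, we have $s(R)\le\eps\gamma(z)$.
\end{lemma}
\begin{proof}
  The subcurve and the chord of a piece $I$ are within Hausdorff distance
  $s(I)/2$. Indeed, for an edge they coincide, and in general every point of
  either is within $|I|/2$ of one of their common endpoints. Thus
  $\gamma(z)\ge2s(R)/\eps-s(R)\ge s(R)/\eps$.
\end{proof}

\begin{lemma}\label{lem:count}
  The recursion outputs $O(cn/\eps)$ tiles, in $O(cn/\eps)$ time.
\end{lemma}
\begin{proof}
  There are $O(n)$ pieces, so it suffices to show that each is split at most
  $24c/\eps$ times. By symmetry, consider a piece $I$ of $P$, of size $s>0$,
  and let $I\times J_1,\dots,I\times J_k$ be the rectangles in which it is
  split. None of them descends from another, so the $J_i$ do not overlap. We
  may assume $k\ge2$, so that no $J_i$ is the root.

  The parent of $J_i$ was split while paired with a piece containing $I$, so
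  its length is at least $s$. By~\eqref{eq:half}, $|J_i^+|\ge s/2$. Let $p$ be
  an endpoint of the chord of $I$. The chords of $I$ and $J_i$ are at distance
  less than $2s/\eps$, and $s(J_i)\le s$. So some point of $Q(J_i)$ is within
  $s+2s/\eps+s/2$ of $p$. Consequently, $Q$ maps a subinterval of $J_i^+$ of
  length $s/2$ into the ball of radius $4s/\eps$ around $p$. Each edge of $Q$
  lies in at most three of the $J_i^+$, so packedness gives
  $ks/2\le3c\cdot4s/\eps$.
\end{proof}

\subsection{Moving between tiles}

If two tiles intersect in a segment of positive length, this segment is a
\emph{door}. Since overlapping pieces are nested, a door is an entire side of
one of its two tiles. So there are at most four times as many doors as tiles.
To find them, let each recursive call return the ordered lists of tiles along
its four sides. At a split, scan the two lists facing the cut in parallel,
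spending constant time per door, and concatenate or pass on the other lists in
constant time. The total time remains $O(cn/\eps)$.

A door is the product of a vertex and a piece $K$. If $K$ is an edge, the
\emph{portal} of the door is an admissible point of it with minimum elevation.
Otherwise, the portal is either endpoint of the door. By~\eqref{eq:lip} and
Lemma~\ref{lem:size}, every admissible point $z$ of the door satisfies
\begin{equation}\label{eq:portal}
  \gamma(\text{portal})\le\gamma(z)+s(K)\le(1+\eps)\gamma(z).
\end{equation}

A \emph{route} is a sequence of tiles, from the tile of $o$ to the tile of
$o'$, in which consecutive tiles share a door. It is \emph{monotone} if it
crosses every door rightward or upward. Its \emph{stops} are $o$, the portals
of its doors, and $o'$. Its \emph{height} is the maximum elevation of a stop.

\begin{lemma}\label{lem:routes}
  \emph{(i)} For an alignment $\nu$ of pass $\delta$, there is a route of
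  height at most $(1+\eps)\delta$, each of whose doors contains a point of
  $\nu$ (its witness). If $\nu$ is monotone, so is the route, and the
  witnesses occur in order along $\nu$.

  \emph{(ii)} For a route of height $h$, there is an alignment of pass at most
  $(1+2\eps)h$ that visits the stops in order. Between consecutive stops, each
  coordinate moves in only one direction.
\end{lemma}
\begin{proof}
  (i) Replace each cell in Observation~\ref{obs:cells} by its tile, merge
  consecutive repetitions, and apply~\eqref{eq:portal}.

  (ii) Consecutive stops $z,z'$ lie in a common tile $R$. Start at $z$. Move
  each coordinate whose piece in $R$ is not an edge to its value in $z'$,
  vertex by vertex in the discrete case. By~\eqref{eq:lip} and
  Lemma~\ref{lem:size}, the elevation stays at most
  $\gamma(z)+2s(R)\le(1+2\eps)h$. The current point now shares a cell with
  $z'$. Go to $z'$ in one step in the discrete case, and along a straight
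  segment in the continuous case, where convexity preserves the bound.
\end{proof}

\section{Approximating the weak distances}\label{sec:weak}

As in~\cite{AG95,BDHR26}, the weak case is an undirected graph problem. Given
a connected undirected graph with edge weights and two of its nodes, a path
between them that minimizes the maximum weight can be found in linear
time~\cite{Cam78,KP06}.

\begin{theorem}\label{thm:weak}
  For $\eps\in(0,1)$, the weak Fr\'echet distance, discrete or continuous,
  between two $c$-packed curves with $n$ vertices in total can be
  $(1+\eps)$-approximated in $O(cn/\eps)$ time.
\end{theorem}
\begin{proof}
  Take the tiles as nodes and the doors as edges, each weighted by the
  elevation of its portal. A bottleneck path is a route of minimum height $h$.
  By Lemma~\ref{lem:routes},
  \[
    \opt\le(1+2\eps)h\le(1+2\eps)(1+\eps)\opt\le(1+5\eps)\opt.
  \]
  Run this with $\eps/5$ in place of $\eps$.
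\end{proof}

\section{Approximating the strong distances}\label{sec:strong}

In this section the tiles are built with $\eps=1$, so there are $O(cn)$ of
them. The stops of a monotone route need not be monotone, and we must measure
by how much they fail. The \emph{drop} of a real sequence or function $f$ is
$\max_{u\le v}(f(u)-f(v))$.

\subsection{A running maximum that forgets}

The drop of $t_i,\dots,t_k$ is the largest gap between a term and the running
maximum. Unfortunately, the running maximum depends on the starting index $i$.
We remove this dependence by capping it at twice the current term. Given
$t_0,t_1,\ldots\ge0$, let $m_0=t_0$, and for $j\ge1$ let
\begin{equation}\label{eq:toll}
  m_j=\min\bigl(2t_j,\ \max(m_{j-1},t_j)\bigr)
  \qquad\text{and}\qquad
  \tau_j=\max(0,\ m_{j-1}-t_j).
\end{equation}
(Clamping recurrences of this type are known as play, or backlash, operators
in the theory of hysteresis.) Note that $t_j\le m_j\le2t_j$ and
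$m_j\le\max(m_{j-1},t_j)$. The numbers $\tau_j$ estimate the drop of every
window that starts near zero.

\begin{lemma}\label{lem:drop}
  For $i\le k$, let $D$ be the drop of $t_i,\dots,t_k$, and let
  $T=\max(0,\tau_{i+1},\dots,\tau_k)$. Then
  \[
    D/2\le T\le D+t_i.
  \]
\end{lemma}
\begin{proof}
  For $i<l\le k$, we have
  \[
    m_{l-1}\le\max(m_i,t_{i+1},\dots,t_{l-1})
    \le t_i+\max(t_i,\dots,t_{l-1})\le t_i+D+t_l,
  \]
  which proves the upper bound.

  For the lower bound, we show $t_j-t_l\le2T$ whenever $i\le j<l\le k$. This
  is clear if $t_j\le2T$, so assume $m_j\ge t_j>2T$. If $j<u\le k$ and
  $m_{u-1}>2T$, then $2t_u\ge2(m_{u-1}-T)>m_{u-1}$, and hence $m_u\ge
  m_{u-1}$. By induction, $m_j\le\dots\le m_k$. Therefore $t_l\ge m_{l-1}-T\ge
  t_j-T$.
\end{proof}

\subsection{The algorithm}

\paragraph{Tolls.}
Let $e=[a,b]$ be an edge of $P$. Define $t_e(y)\in[0,|e|]$ so that
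$P(a+t_e(y))$ is the point of the segment $P(e)$ nearest to $Q(y)$. Projection
onto a segment does not increase distances. Hence $t_e$ is $1$-Lipschitz, and
\begin{equation}\label{eq:proj}
  |x-a-t_e(y)|\le\gamma(x,y)\qquad\text{for all }x\in e.
\end{equation}
On each edge of $Q$, the function $t_e$ is an affine function clipped to
$[0,|e|]$, so it attains its minimum at an endpoint.

Let $y_0<y_1<\cdots$ be the $y$-coordinates of the top and bottom sides of the
tiles whose $x$-range is exactly $e$. Each such tile is $e\times[y_{j-1},y_j]$
for some $j$. Apply~\eqref{eq:toll} to $t_j=t_e(y_j)$, and give this tile the
\emph{vertical toll} $\tau_j$. Note that $\tau_j\le|e|$. A tile whose
$x$-range is not an edge has vertical toll $0$. \emph{Horizontal tolls} are
defined by exchanging the roles of $P$ and $Q$.

A monotone route \emph{pays} the vertical toll of a tile if it enters through
a door in the bottom side and leaves through a door in the top side. Likewise,
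it pays the horizontal toll if it enters through a door on the left and leaves
through a door on the right. The \emph{cost} of the route is the maximum of
its height and all the tolls it pays. The algorithm returns the minimum cost
$V$ of a monotone route.

\paragraph{Computing $V$.}
The output order of the tiles lists those with $x$-range $e$ from bottom to
top, and similarly for the edges of $Q$. So one scan computes all the tolls.
This order is also topological for rightward and upward steps.

For a tile $R$, let $f_{\mathrm b}(R)$ and $f_{\ell}(R)$ be the minimum cost
of reaching it through its bottom and its left side, respectively. Initialize
both to $\max(\gamma(o),\gamma(o'))$ for the tile of $o$, and to $\infty$
elsewhere. Scan the tiles in order. For each door with portal $z$ that leads
up from the current tile $R$ to a tile $R'$, lower $f_{\mathrm b}(R')$ to
\[
  \max\Bigl(\gamma(z),\
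  \min\bigl(f_{\ell}(R),\
  \max(f_{\mathrm b}(R),\ \text{vertical toll of }R)\bigr)\Bigr)
\]
if this value is smaller. Treat doors leading right symmetrically. Then $V$ is
the smaller of the two values at the tile of $o'$. The total time is $O(cn)$.

\subsection{Analysis}

We argue about $x$-coordinates and vertical tolls, the other direction being
symmetric. For $\delta\ge0$, a \emph{block} is a maximal piece of $P$ of size
at most $\delta$. Since edges have size $0$, the blocks partition $[0,L_P]$. A
block is \emph{long} if its length exceeds $\delta$, in which case it is an
edge.

\begin{lemma}\label{lem:blocks}
  Consider a monotone route whose tiles all have size at most $\delta$. The
  $x$-range of each of its tiles lies in one block, and the route visits the
  blocks from left to right. Its tiles over a long block $e=[a,b]$ form a
  \emph{stack}
  \[
    e\times[y_{i-1},y_i],\ \ e\times[y_i,y_{i+1}],\ \ \dots,\ \
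    e\times[y_k,y_{k+1}]\qquad(k\ge i-1).
  \]
  The stack is entered at $x=a$ (through a door, or at $o$) and left at $x=b$
  (through a door, or at $o'$). In it, the route crosses the doors
  $e\times\{y_j\}$ for $i\le j\le k$, and the vertical tolls it pays are
  $\tau_j$ for $i<j\le k$.
\end{lemma}
\begin{proof}
  Each $x$-range is a piece of size at most $\delta$, so it lies in a block.
  In an upward step the two $x$-ranges overlap, so the block does not change.
  In a rightward step the new $x$-range begins where the old one ends, so the
  route stays in its block or enters the next one. Over a long block $e$,
  every $x$-range equals $e$, and so a rightward step leaves the block.
\end{proof}

\begin{lemma}\label{lem:upper}
  $V\le4\opt$.
\end{lemma}
\begin{proof}
  Apply Lemma~\ref{lem:routes}(i) to an optimal monotone alignment $\nu$. The
  resulting route has height at most $2\opt$. Each of its tiles contains a
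  point of $\nu$, so by Lemma~\ref{lem:size} we may apply
  Lemma~\ref{lem:blocks} with $\delta=\opt$. A vertical toll is at most the
  width of its tile. Thus we need only consider a stack over a long block
  $e=[a,b]$, with $k>i$.

  The witnesses $(x_j,y_j)$ of its doors satisfy $x_i\le\dots\le x_k$, and
  $|x_j-a-t_j|\le\opt$ by~\eqref{eq:proj}. So $t_i,\dots,t_k$ has drop at most
  $2\opt$.

  The first tile of the stack contains a point $(a,y)$ of $\nu$, with $y\in
  J=[y_{i-1},y_i]$. By~\eqref{eq:proj}, $t_e(y)\le\opt$. Either $J$ is an
  edge, and $t_e$ is minimized over $J$ at an endpoint, or $|J|\le\opt$. In
  both cases, $\min(t_{i-1},t_i)\le2\opt$.

  If $t_i\le t_{i-1}$, apply Lemma~\ref{lem:drop} to $t_i,\dots,t_k$.
  Otherwise apply it to $t_{i-1},\dots,t_k$, which has the same drop. Either
  way, $\tau_{i+1},\dots,\tau_k$ are at most $4\opt$.
\end{proof}

\begin{lemma}\label{lem:lower}
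  $\opt\le11V$.
\end{lemma}
\begin{proof}
  Take a monotone route of cost $V$. Each of its tiles contains a stop, so by
  Lemma~\ref{lem:size} we may apply Lemma~\ref{lem:blocks} with $\delta=V$.
  Let $u\mapsto(x(u),y(u))$ be the alignment of pass at most $3V$ given by
  Lemma~\ref{lem:routes}(ii).

  We claim that $x(\cdot)$ has drop at most $4V$. It visits the blocks from
  left to right, so it suffices to consider one block, which we may assume is
  a long block $e=[a,b]$. There, $x$ starts at $a$, ends at $b$, and changes
  direction only at the portals $(x_j,y_j)$, $i\le j\le k$, of the stack. So
  if its drop is positive, it equals the drop of $x_i,\dots,x_k$. The route
  pays $\tau_{i+1},\dots,\tau_k$, so $t_i,\dots,t_k$ has drop at most $2V$ by
  Lemma~\ref{lem:drop}. Also $|x_j-a-t_j|\le V$ by~\eqref{eq:proj}, and the
  claim follows. By symmetry, it holds for $y(\cdot)$ as well.

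  Replace $x$ and $y$ by their running maxima. These are continuous in the
  continuous case, and advance by at most one vertex per step in the discrete
  case, so they form a monotone alignment. Each coordinate has changed by at
  most $4V$. By~\eqref{eq:lip}, the new pass is at most $3V+8V$.
\end{proof}

We have proved the following.

\begin{theorem}\label{thm:constant}
  Let $\opt$ be the strong Fr\'echet distance, discrete or continuous, between
  two $c$-packed curves with $n$ vertices in total. In $O(cn)$ time, the above
  algorithm computes a number $V$ with $V/4\le\opt\le11V$.
\end{theorem}

\section{Sharpening the estimate with a decider}\label{sec:search}

The last step is standard; see~\cite{DHW12} and~\cite[Section~6]{BDHR26}. It
uses the following decider.

\begin{theorem}[Bringmann and K\"unnemann~\cite{BK17}]\label{thm:bk}
  Let $\opt$ be the strong Fr\'echet distance between two $c$-packed curves
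  with $n$ vertices in total. Given $r>0$ and $\eta\in(0,1/2]$, one can output
  a true statement among ``$\opt>r$'' and ``$\opt\le(1+\eta)r$'' in
  $O(\frac{cn}{\sqrt\eta}\log^\kappa\frac1\eta)$ time. Here $\kappa=1$ in the
  discrete case and $\kappa=2$ in the continuous case.
\end{theorem}

\begin{theorem}\label{thm:main}
  For $\eps\in(0,1)$, the strong Fr\'echet distance between two $c$-packed
  curves with $n$ vertices in total can be $(1+\eps)$-approximated in
  $O(\frac{cn}{\sqrt\eps}\log^2\frac2\eps)$ time in the continuous case, and
  in $O(\frac{cn}{\sqrt\eps}\log\frac2\eps)$ time in the discrete case.
\end{theorem}
\begin{proof}
  Compute $V$ by Theorem~\ref{thm:constant}, and return $0$ if $V=0$.
  Otherwise, maintain an interval $[\alpha,\alpha+w]$ containing $\opt$,
  initially $[V/4,11V]$. While $w>\eps V/4$, call the decider with
  $r=\alpha+w/3$ and $\eta=w/(33V)<1/3$. Since $r\le11V$, we have
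  $(1+\eta)r\le\alpha+2w/3$. So either answer lets us discard the first or the
  last third of the interval. At the end, return $\alpha+w$, which lies
  between $\opt$ and $\opt+\eps V/4\le(1+\eps)\opt$.

  The values of $\eta$ form a geometric sequence with ratio $2/3$, and the
  last one exceeds $\eps/132$. The calls therefore take
  $\sum_{i\ge0}(2/3)^{i/2}\cdot O(\frac{cn}{\sqrt\eps}\log^\kappa\frac2\eps)$
  time in total, as claimed.
\end{proof}

\section{Postscript: Why halve by length?}\label{sec:post}

Nothing above depends on this section, which explains why our trees differ
from those of~\cite{BDHR26}. The July 2026 version of that paper uses balanced
trees whose leaves are the vertices. The length $\Delta$ of a node is the
total length of the edges ending at its vertices. A pair of internal nodes is
final if their last vertices are at distance at least $4/\eps$ times the
larger length. Otherwise, the longer node is split.

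Let $N=2^h$ with $h\ge2$, and work on the real line. Let $P$ have the vertices
$p_j=2^{-j}$ for $j=1,\dots,N$. Let $Q$ have $q_1=-10$, followed by
$q_2<\dots<q_N$ in $[-4^{-N},0]$. Both curves are monotone, and so $2$-packed.

Every internal node containing $q_2$ has $\Delta>9$, and is split while paired
with the root for $P$. This pairs that root with $h-1$ disjoint internal nodes
$v$, each with $\Delta(v)\le4^{-N}$. An internal node for $P$ that ends at
$p_j$ has length at least $2^{-j}>\Delta(v)$, and $p_j$ is within
$2\cdot2^{-j}$ of every vertex of $v$. So this node is split when paired with
$v$. Hence each $v$ is eventually paired with all $N$ leaves, and there are at
least $N(\log_2N-1)$ rectangles, although $c=2$.

The packing argument in~\cite[Lemma~3.7]{BDHR26} takes the parents of the
charged nodes to be equal or disjoint, whereas in this example they are
nested. Inequality~\eqref{eq:half} avoids the problem, as it lets us charge
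the sets $J^+$, which have bounded overlap, in place of the parents. The
running times in the main results of~\cite{BDHR26} are thus correct, by
Theorems~\ref{thm:weak} and~\ref{thm:main}.

\section{Conclusions}

Once a constant factor is allowed, the strong Fr\'echet distance is hardly
more difficult to compute than the weak one. Both are bottleneck path problems
on the same kind of tiling. For the strong distance, one directs the doors and
adds the tolls of~\eqref{eq:toll}. The nesting of the pieces confines backward
motion to a single block, and the tolls control it inside the long blocks.
Packedness enters Theorem~\ref{thm:constant} only through
Lemma~\ref{lem:count}. For arbitrary curves, the same algorithm gives a
constant-factor approximation in time linear in $n$ plus the number of tiles.

\end{document}
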